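# Computing the Well-Founded Model of Dense Programs with Aggregates in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Alviano, Calimeri, Faber, Leone, and Perri proved that the well-founded model of a ground program with monotone and antimonotone aggregates is computable in polynomial time. For the usual aggregate functions, the best bound known to us is that of the alternating fixpoint, $O(n\|P\|)$, where $n$ is the number of atoms and $\|P\|$ is the size of the program. We give a deterministic algorithm that runs in time $O(\|P\|+nr\log^2 n)$, apart from a logarithmic cost for converting each factor of a product. Here $r$ is at most the total number of atoms, rules, aggregates and compound aggregate elements, where an element is compound if it has several atoms or shares its tuple. The length of an aggregate over single atoms is therefore paid for only once. For dense programs with a bounded number of rules and aggregates per atom, the time drops from $O(n^3)$ to $O(n^2\log^2 n)$, which is optimal up to the logarithmic factors. The result covers the monotone and antimonotone forms of #count, #sum, #times, #min and #max, with arbitrary weights. It also covers nonmonotone aggregates without compound elements, such as averages and sums with negative weights.

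## 1. Introduction

The well-founded semantics (Van Gelder, Ross, & Schlipf, 1991) assigns one three-valued model to each logic program. Alviano, Calimeri, Faber, Leone, and Perri (2011) extended unfounded sets, and with them this semantics, to programs with recursive monotone and antimonotone aggregates. Their main complexity result (Theorem 21) states that the well-founded model of such a ground program is computable in polynomial time. As they explain, this also follows from the work of Pelov, Denecker, and Bruynooghe (2007).

The expensive step is the search for unfounded sets. With a counter for each aggregate, as in smodels (Simons, Niemelä, & Soininen, 2002), the greatest unfounded set is found in linear time. However, the search may have to be repeated $\Theta(n)$ times, which gives the bound $O(n\|P\|)$ familiar from the alternating fixpoint (Van Gelder, 1993). Better bounds are known for aggregate-free programs with one or two positive atoms per body (Berman, Schlipf, & Franco, 1995; Lonc & Truszczyński, 2001). We know of none for recursive aggregates. Yet aggregates readily make programs dense: $n$ sums over $n$ atoms have size $n^2$, and the classical bound is then cubic.

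We show that aggregates need not be read again in each round. The contributions are the following.

- We compute the well-founded model in time $O(\|P\|+nr\log^2 n)$, plus a logarithmic conversion cost for each element of a #times aggregate (Theorem 8). An aggregate without compound elements contributes at most one to $r$, whatever its length and weights.

- The algorithm handles every monotone and antimonotone entry in Table 1 of Alviano et al. (2011). It also handles all nonmonotone entries when there are no compound elements, except for products with negative factors.

- We show that the bound is optimal in terms of $n$ and $r$, up to the factor $\log^2 n$ (Proposition 10).

- The main tool is a data structure that finds underivable nodes in a network of weighted threshold gates while the network is being weakened (Theorem 4).

The improvement concerns concrete aggregates, whereas the theorem of Alviano et al. allows arbitrary polynomial-time aggregate functions. On sparse programs, where $n$ and $r$ are both proportional to $\|P\|$, our bound remains quadratic.

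Section 2 fixes the language and Section 3 the semantics. Section 4 develops the data structure, and Section 5 applies it to programs. Related work is discussed in Section 6, and Section 7 concludes.

## 2. The Language

### 2.1 Syntax and Interpretations

A *program* $P$ is a finite set of ground rules $a \mathrel{:-} \ell_1,\dots,\ell_m$. The head of a rule $R$ is an atom, denoted by $H(R)$. A body literal is an atom (a *positive* literal), a negated atom $\mathtt{not}\ a$, or an *aggregate* $f(S)\prec b$. In an aggregate, $b$ is an integer, $\prec$ is one of $<,\le,>,\ge$, and $S$ is a finite set of *elements* $\langle t:C\rangle$. The *tuple* $t$ is a list of constants, and the *condition* $C$ is a possibly empty conjunction of atoms. Except in #count, the first component $t_1$ of each tuple is an integer.

Let $B$ be the set of atoms occurring in $P$. We identify a total interpretation with the set $J\subseteq B$ of its true atoms. It *selects* a tuple $t$ if the condition of some element $\langle t:C\rangle$ is true in $J$. The aggregate is true in $J$ if $f$ is defined on the multiset of first components of the selected tuples and its value is in relation $\prec$ to $b$. The functions #min, #max and #avg (the exact average) are undefined on the empty multiset.

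An *interpretation* is a pair $(T,F)$ of disjoint sets of true and false atoms. Throughout, we write $U=B\setminus F$. A literal is true (false) with respect to $(T,F)$ if it is true (false) in every $J$ with $T\subseteq J\subseteq U$.

### 2.2 Standard Aggregates

An element is *simple* if its condition has at most one atom and no other element of the same aggregate has the same tuple. Otherwise it is *compound*. The *standard aggregates* are listed in Table 1. From now on, all aggregates are standard, and the words monotone, antimonotone and mixed refer to this table.

**Table 1:** The standard aggregates.

| Kind | Function | Operator | Restriction |
|---|---|---|---|
| monotone | #count, #sum over $\mathbb N$, #times over $\mathbb N^+$, #max | $>,\ge$ | none |
| monotone | #min | $<,\le$ | none |
| antimonotone | #count, #sum over $\mathbb N$, #times over $\mathbb N^+$ | $<,\le$ | none |
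| antimonotone | #min | $>,\ge$ | some condition is empty |
| antimonotone | #max | $<,\le$ | some condition is empty |
| mixed | other cases of #sum, #avg, #min, #max, and #times over $\mathbb N$ | any | all elements are simple |

Let $\|P\|$ be the number of symbol occurrences in $P$, and let $n=|B|\ge2$. We define $r$ as the sum of

1. the number $n$ of atoms;
2. the number of rules with at least two positive literals;
3. the number of occurrences of monotone and mixed aggregates;
4. the number of compound elements in these occurrences.

Grounders evaluate away the atoms of extensional predicates. Our results hold for every ground program, but are best applied after this simplification.

**Example 1** In the following variant of the Attacks problem of Alviano et al. (2011), a player who is not beaten wins if it is seeded or has enough backing from winners.

```
beaten(X) :- player(X), #count{Y : attacks(Y,X), win(Y)} > 2.
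win(X)    :- seeded(X), not beaten(X).
win(X)    :- quota(X,Q), not beaten(X),
             #sum{S,Y : backs(Y,X,S), win(Y)} >= Q.
```

Suppose that there are $p$ players, each with one quota, and at most one `backs` fact, of nonnegative weight, for each ordered pair. After grounding and simplification, all elements are simple. Hence $n$ and $r$ are $O(p)$, while $\|P\|$ can be $\Theta(p^2)$.

We use a RAM with the usual arithmetic operations on words of $O(\log\|P\|)$ bits, each integer of $P$ fitting in a word. Atoms are numbered, and the elements of an aggregate that share a tuple are listed together.

### 2.3 Threshold Formulas

**Definition 1 (Threshold Formula)** A *threshold formula* is either a *leaf*, $a$ or $\mathtt{not}\ a$, or a *gate*. A gate has an integer bound and a possibly empty list of threshold formulas as children, each with a positive integer weight. It is true if the total weight of its true children is at least its bound. A formula is *unate* if no atom occurs in both a positive and a negated leaf. It is *negative* if it has no positive leaf.

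Conjunctions, disjunctions and constants are gates. To negate a formula, complement its leaves and replace each bound $b$ by $W-b+1$, where $W$ is the total weight of the children of that gate.

**Lemma 1** Every standard aggregate is equivalent, on total interpretations, to a unate threshold formula. For a monotone aggregate all leaves are positive, and for an antimonotone aggregate the formula is negative. If there are $c$ compound elements, only $O(1+c)$ gates have a positive leaf below them. The formula can be built in linear time, plus $O(\log\|P\|)$ time for each element of a #times aggregate.

**Proof.** Except for #avg, strict comparisons become non-strict by changing $b$ by one.

*Monotone aggregates.* Let $\chi_t$ be the disjunction of the conditions of the tuple $t$. For a simple element, $\chi_t$ is a leaf or a constant. For #count and #sum, take a gate with bound $b$ and children $\chi_t$, of weight $1$ and $t_1$ respectively. Children of weight zero are always omitted. For #max and #min, take the disjunction of the $\chi_t$ with $t_1\prec b$.

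A product of positive integers is always at least $b$ if $b\le1$. For $b\ge2$, let $d$ be the number of tuples and let $M=b(2d+3)$. Choose integer weights $w_t$ and an integer bound $b'$ with
$$M\ln t_1\le w_t\le M\ln t_1+2,\qquad M\ln b-2\le b'\le M\ln b .$$
If the selected product is at least $b$, the selected weight is at least $b'$. Otherwise the selected weight is at most
$$M\ln(b-1)+2d\le M\ln b-M/b+2d=M\ln b-3<b'.$$
Each logarithm is needed to $O(\log\|P\|)$ bits. It is obtained in $O(\log\|P\|)$ operations by scaling the argument into $[1,2)$ and summing the series for $\ln\frac{1+z}{1-z}$ with $z\le1/3$.

*Antimonotone aggregates.* Each is the negation of a monotone aggregate.

*Mixed aggregates.* A sum has the form $c_0+\sum_a c_a[a]$, where $[a]$ is the truth value of $a$. For $c_a<0$, write $c_a[a]=c_a+|c_a|[\mathtt{not}\ a]$. A lower bound on the sum is then a single unate gate.

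For #avg, apply this to the sum of the numbers $t_1-b$. The average exceeds $b$ exactly when this sum is at least $1$. It is at least $b$ exactly when the sum is at least $0$ and some tuple is selected. The last requirement is automatic if some condition is empty. Otherwise it can be replaced by the disjunction of the atoms $a$ of the aggregate with $c_a\ge0$, and the formula stays unate. Upper bounds on sums and averages are handled by changing the signs of all numbers.

Next consider $\#\mathtt{min}\ge b$, or $\#\mathtt{times}\ge b$ with $b\ge1$. Call an element *forbidden* if $t_1<b$ in the first case, and if $t_1=0$ in the second. If a forbidden element has an empty condition, the aggregate is constantly false. Otherwise let $Q$ be the set of atoms in forbidden elements. The aggregate says that all atoms of $Q$ are false and that the elements not mentioning $Q$ satisfy a monotone aggregate, namely $\#\mathtt{count}\ge1$ or $\#\mathtt{times}\ge b$. This conjunction is unate.

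Finally, $\#\mathtt{max}\le b$ is symmetric to $\#\mathtt{min}\ge b$. A product over $\mathbb N$ is always at least $b$ if $b\le0$, and an upper bound on a product is the negation of a lower bound. □

For sets of atoms $Y$ and $Z$, let $\varphi(Y,Z)\in\{0,1\}$ be the value of $\varphi$ when a leaf $a$ is read as $a\in Y$ and a leaf $\mathtt{not}\ a$ as $a\notin Z$. This value is nondecreasing in $Y$ and nonincreasing in $Z$. For a negative formula we write $\varphi(\cdot,Z)$.

**Lemma 2** Let $\varphi$ be a unate formula equivalent to a literal $\ell$, and let $(T,F)$ be an interpretation. Then $\ell$ is true with respect to $(T,F)$ if and only if $\varphi(T,U)=1$, and false if and only if $\varphi(U,T)=0$.

**Proof.** If $T\subseteq J\subseteq U$, then $\varphi(T,U)\le\varphi(J,J)\le\varphi(U,T)$. By unateness, one choice of $J$ falsifies all leaves whose atoms are in $U\setminus T$, and another satisfies them all. These choices attain the two bounds. □

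## 3. Unfounded Sets and Well-Founded Semantics

For a rule $R$, let $\varphi_R$ be the conjunction gate whose children are the formulas of the body literals. It need not be unate. In the next definition, $T$ and $F$ need not be disjoint.

**Definition 2 (Unfounded Set, Well-Founded Model)** A set $X\subseteq B$ is *unfounded* with respect to $(T,F)$ if $\varphi_R(U\setminus X,T)=0$ for every rule $R$ with $H(R)\in X$. Let $GUS(T,F)$ be the union of all such sets, and let
$$\mathcal W(T,F)=\bigl(\{H(R)\mid\varphi_R(T,U)=1\},\ GUS(T,F)\bigr).$$
The *well-founded model* $(T^*,F^*)$ is the least fixpoint of $\mathcal W$ under componentwise inclusion.

The monotonicity of $\varphi_R$ shows that $GUS(T,F)$ is itself unfounded and that $\mathcal W$ is monotone. Hence the least fixpoint exists. If $(T,F)$ is an interpretation and $X\cap T=\emptyset$, the condition on $R$ says that some body literal is false with respect to $(T,F\cup X)$. This is the condition used by Faber (2005) for arbitrary aggregates.

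The following proposition confirms that Definition 2 gives the intended semantics. The arguments are the usual ones. Recall that $J$ is an *answer set* if it is a minimal model of the rules whose bodies are true in $J$ (Faber, Pfeifer, & Leone, 2011).

**Proposition 3**

(a) The pair $(T^*,F^*)$ is an interpretation.

(b) If $P$ has no mixed aggregates, $(T^*,F^*)$ is the well-founded model of Alviano et al. (2011).

(c) Every answer set $J$ satisfies $T^*\subseteq J\subseteq B\setminus F^*$.

**Proof.** Let $(T_i,F_i)$ be the increasing sequence of iterates of $\mathcal W$ from $(\emptyset,\emptyset)$.

(a) Assume $T_i\cap F_i=\emptyset$, and put $X=F_{i+1}$. Suppose that $X$ meets $T_{i+1}$, and take the least $j\le i$ such that $X$ meets $T_{j+1}$. Some rule $R$ with head in $X$ has $\varphi_R(T_j,U_j)=1$. Since $T_j\subseteq U_i\setminus X$ and $T_i\subseteq U_j$, we get $\varphi_R(U_i\setminus X,T_i)=1$. This contradicts the unfoundedness of $X$.

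(b) Alviano et al. require of each rule with head in $X$ that some antimonotone body literal be false with respect to $(T,F)$, or some monotone one with respect to $(T\setminus X,F\cup X)$. By Lemmas 1 and 2, this says $\varphi_R(U\setminus X,T)=0$. The first component of $\mathcal W$ is their immediate consequence operator, again by Lemma 2. Thus the two operators agree on interpretations and have the same iterates.

(c) Assume $T_i\subseteq J\subseteq U_i$. Then $T_{i+1}\subseteq J$ because $J$ is a model. Put $X=F_{i+1}$. By (a), $T_i\subseteq J\setminus X\subseteq U_i\setminus X$, so every rule with head in $X$ has a false body in $J\setminus X$. Hence $J\setminus X$ satisfies all rules whose bodies are true in $J$. Minimality gives $J\cap X=\emptyset$. □

## 4. Underivable Atoms in Threshold Networks

This section isolates the search for unfounded atoms as a problem on graphs.

**Definition 3 (Threshold Network)** A *threshold network* is a directed graph whose node set $V$ is divided into *atoms* and *gates*. Loops are allowed, but parallel arcs are not. Each node $v$ has an integer bound $b_v$. Each arc from $u$ to $v$ has a positive integer weight $w_v(u)$, and we call $u$ an *input* of $v$. Let $w_v(Y)$ be the total weight of the inputs of $v$ in $Y$, and let $s_v=w_v(V)-b_v$ be the *slack* of $v$.

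A *derivation* is a sequence of distinct nodes in which the predecessors of each member $v$ form a set $Y$ with $w_v(Y)\ge b_v$. A node is *derivable* if it occurs in a derivation. A set $X$ of nodes is a *trap* if $w_v(X)>s_v$ for all $v\in X$.

Concatenating derivations and dropping repetitions gives a derivation of all derivable nodes. Therefore a node is derivable exactly when the weight of its derivable inputs reaches its bound. In particular, the underivable nodes form a trap.

A *weakening* deletes an arc or increases a bound. *Removing* an atom deletes it together with its arcs. After either change, every derivation of the new network is also a derivation of the old one.

**Theorem 4** Consider a threshold network that initially has $n\ge2$ atoms, and let $g$ be its number of nodes plus its number of arcs leaving gates. There is a deterministic data structure that supports weakenings and an operation FIND. This operation removes and returns a set of underivable atoms, and the set is empty only if all remaining atoms are derivable. Any sequence of $q$ weakenings and of calls to FIND, of which only the last may return the empty set, takes total time $O(q+ng\log^2 n)$.

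Arcs leaving atoms are not counted in $g$, although there can be $\Theta(ng)$ of them. The plan is to look for a trap with at most $k$ atoms by inspecting only $O(k)$ atom inputs of a node at a time.

### 4.1 Labels

Let $N=2^h$ be the least power of two greater than $n$. For a node $v$ in a derivation $\sigma$, let $p_\sigma(v)$ be the number of atoms before $v$. Then $p_\sigma(v)<N$, and distinct atoms have distinct values of $p_\sigma$.

Every node has a *label* $\lambda(v)\in\{0,\dots,N\}$, which starts at $0$ and never decreases. We maintain the invariant
$$\lambda(v)\le p_\sigma(v)\quad\text{for every derivation $\sigma$ of the current network and every $v$ in $\sigma$.}\tag{1}$$
Weakenings and removals preserve (1). A node with label $N$ is underivable. The other nodes are called *active*.

### 4.2 Short Lists of Inputs

For an active node $v$ and a *scale* $j\in\{0,\dots,h\}$, let
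$$a_j=2^j\lfloor\lambda(v)/2^j\rfloor .$$
Thus $[a_j,a_j+2^j)$ is the dyadic interval of length $2^j$ that contains $\lambda(v)$. We need fast access to the heaviest inputs whose labels are at least $a_j$.

**Lemma 5** Under label increases and arc deletions, one can support the following query. Given an active node $v$ and a scale $j$, it returns a set $L$ of at most $3\cdot2^j$ current atom inputs of $v$ and a number $\theta\ge0$ such that:

(i) every atom input $u$ with $\lambda(u)\ge a_j$ and $w_v(u)>\theta$ belongs to $L$;

(ii) if $\theta>0$, then for some $i\ge j$ the node $v$ has at least $2^{i+1}$ atom inputs $u$ with $\lambda(u)\ge a_i$ and $w_v(u)\ge\theta$.

A query takes amortized time $O(2^j+h)$. All other work takes total time $O(gNh^2)$.

**Proof.** Fix $v$. For each scale $j$, we keep a list $L_j$ and a cutoff $\theta_j$, initially empty and zero. We use three procedures.

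- OFFER$(u,j)$. If $\lambda(u)\ge a_j$, insert $u$ into $L_j$ and, if $j>0$, call OFFER$(u,j-1)$. Otherwise set an *alarm*, which carries out this insertion and call as soon as $\lambda(u)\ge a_j$.

- TRIM$(j)$. Drop from $L_j$ the entries whose arcs have been deleted. If more than $3\cdot2^j$ entries remain, keep the $3\cdot2^j$ heaviest and discard the rest. In that case, replace $\theta_j$ by the maximum of $\theta_j$ and the discarded weights.

- REBUILD$(j)$, for $j<h$. *Reset* each scale $i\le j$, that is, empty $L_i$, set $\theta_i=0$, and cancel the alarms of that scale. Then call TRIM$(j+1)$, and call OFFER$(u,j)$ for every $u\in L_{j+1}$.

Initially, all atom inputs are offered at scale $h$, where $a_h=0$. We call REBUILD in two situations.

1. When $\lambda(v)$ increases and stays below $N$, we call REBUILD$(j)$ for the largest $j$ such that $a_j$ has changed.
2. When an arc from an atom to $v$ is deleted for the $x$-th time, we call REBUILD$(j)$, where $2^j$ is the largest power of two dividing $x$.

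In both cases $j<h$. A query at scale $j$ calls TRIM$(j)$ and returns $L=L_j$ and $\theta=\max_{i\ge j}\theta_i$. Alarms of deleted arcs are ignored, and the lists of $v$ are abandoned when its label reaches $N$.

*Correctness.* A *period* of scale $j$ is a maximal stretch of time without a reset of that scale. Within a period, $a_j$ is constant and fewer than $2^j$ arcs from atoms to $v$ are deleted. Each period of scale $j<h$ lies within a period of scale $j+1$. By downward induction on $j$, an input is offered at most once per period of scale $j$, so the lists have no repetitions. Moreover, every current input in $L_{j+1}$ has been offered at scale $j$ in the current period, either when the period began or when the input entered $L_{j+1}$.

We prove (i), with $\theta=\max_{i\ge j}\theta_i$, by downward induction on $j$. The list $L_h$ never discards an input, since $n<3\cdot2^h$. Let $j<h$, and let $u$ be as in (i). As $a_{j+1}\le a_j$, the induction hypothesis gives $u\in L_{j+1}$. Thus $u$ has been offered at scale $j$. It has been inserted because $\lambda(u)\ge a_j$, and it has not been discarded because $w_v(u)>\theta_j$.

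For (ii), choose $i\ge j$ with $\theta=\theta_i>0$. The call to TRIM that gave $\theta_i$ its value took place in the current period of scale $i$. It kept $3\cdot2^i$ inputs of weight at least $\theta$ and label at least $a_i$. Labels do not decrease, and fewer than $2^i$ of these arcs have been deleted since.

*Time.* We store alarms in a table indexed by an atom and a label value. When the label of an atom increases, we scan the entries it passes. Cancelled alarms are recognized by time stamps. The table costs $O(nN)$ in total, plus $O(1)$ per alarm.

With linear-time selection (Blum, Floyd, Pratt, Rivest, & Tarjan, 1973), TRIM$(j)$ takes time $O(2^j)$ plus $O(1)$ per entry that leaves the list. We charge every entry that leaves a list, by trimming or by a reset, to its insertion. This gives the bound on queries.

For the fixed node $v$, REBUILD$(j)$ is called at most $N/2^j$ times because of label increases, and at most $n/2^j$ times because of deletions. Each call does $O(2^j)$ work of its own and directly makes at most $3\cdot2^{j+1}$ offers. All other offers at scale $j$ come from insertions into $L_{j+1}$. Hence the total numbers $o_j$ of offers at scale $j$ satisfy
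$$o_h\le n,\qquad o_j\le o_{j+1}+12N .$$
Their sum is $O(Nh^2)$. Each offer costs constant time apart from the offer it causes, so the work for $v$ is $O(Nh^2)$. □

### 4.3 Sweeps

Let $k=2^j\le N$. The procedure SWEEP$(k)$ runs the stages $t=0,1,\dots,N/k-1$ in this order. Stage $t$ consists of three steps.

1. Let $S_t$ be the set of nodes whose labels lie in $[tk,(t+1)k)$. *Visit* each $v\in S_t$ by querying it at scale $j$, which gives $L_v$ and $\theta_v$. Writing $x^+=\max(x,0)$, define
$$c_v(Y)=k\theta_v+\sum_{u\in L_v\cap Y}\bigl(w_v(u)-\theta_v\bigr)^+ + w_v(\{u\in Y\mid u\text{ is a gate}\}).$$

2. Let $Y$ be the set of all nodes with label at least $tk$. While some $v\in S_t\cap Y$ has $c_v(Y)\le s_v$, take $v$ out of $Y$.

3. Raise the label of every node in $S_t\cap Y$ to $(t+1)k$.

The term $k\theta_v$ stands in for the inputs that are not inspected. The next two lemmas show that it is small enough to preserve (1), and large enough to account for every trap with at most $k$ atoms.

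**Lemma 6** SWEEP$(k)$ preserves invariant (1).

**Proof.** Assume that (1) holds at the beginning of stage $t$, and let $Y$ be the set left at the end of Step 2. Suppose that Step 3 violates (1). Then some derivation $\sigma$ contains a node $v\in S_t\cap Y$ with $p_\sigma(v)<(t+1)k$. Take the first such node in $\sigma$.

Every predecessor $u$ of $v$ has $\lambda(u)\le p_\sigma(u)\le p_\sigma(v)<(t+1)k$. If $u$ were in $Y$, it would thus be in $S_t\cap Y$, contrary to the choice of $v$. Hence $Y$ is contained in the set $Z$ of all nodes that do not precede $v$ in $\sigma$. Since $\sigma$ is a derivation, $w_v(Z)\le s_v$.

Let $A$ be the set of atom inputs of $v$ in $Z$. We claim that
$$\sum_{u\in A}\min\bigl(w_v(u),\theta_v\bigr)\ge k\theta_v.\tag{2}$$
This is clear if $\theta_v=0$. Otherwise take the scale $i\ge j$ and the $2^{i+1}$ inputs given by Lemma 5(ii). The dyadic interval $[tk,(t+1)k)$ is contained in $[a_i,a_i+2^i)$. If one of these inputs $u$ precedes $v$, then
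$$a_i\le\lambda(u)\le p_\sigma(u)<p_\sigma(v)<a_i+2^i .$$
Distinct atoms have distinct values of $p_\sigma$, so fewer than $2^i$ of these inputs precede $v$. At least $2^i\ge k$ of them therefore lie in $A$, and each has weight at least $\theta_v$. This proves (2).

Split the weight of each $u\in A$ as $\min(w_v(u),\theta_v)+(w_v(u)-\theta_v)^+$. By (2) and $Y\subseteq Z$, we obtain $c_v(Y)\le w_v(Z)\le s_v$. But then Step 2 would have taken $v$ out of $Y$, a contradiction. □

**Lemma 7** If $X$ is a trap with at most $k$ atoms, then all nodes of $X$ have label $N$ after SWEEP$(k)$.

**Proof.** We show by induction on $t$ that all nodes of $X$ have label at least $tk$ after the first $t$ stages. This is trivial for $t=0$. If it holds for $t$, then $X\subseteq Y$ at the beginning of Step 2 of stage $t$.

Consider any moment of that step at which $X\subseteq Y$, and any $v\in X\cap S_t$. For this node, $a_j=tk$. By Lemma 5(i), every atom input of $v$ that lies in $X$ and has weight greater than $\theta_v$ belongs to $L_v$. Each of the at most $k$ atom inputs $u\in X$ has weight at most $\theta_v+(w_v(u)-\theta_v)^+$. Consequently,
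$$c_v(Y)\ge w_v(X)>s_v .$$
Thus no node of $X$ is ever taken out of $Y$. After Step 3, all nodes of $X$ have label at least $(t+1)k$. □

### 4.4 Proof of Theorem 4

A weakening updates one slack and, if it deletes an arc from an atom, the lists of Lemma 5. The operation FIND is as follows.

> For $k=1,2,4,\dots,N$, run SWEEP$(k)$ and let $D$ be the set of remaining atoms with label $N$. As soon as $2|D|\ge k$, remove the atoms of $D$ and return $D$. If this never happens, return $\emptyset$.

*Correctness.* Let $G$ be the set of underivable atoms at the time of the call. By Lemma 6, we always have $D\subseteq G$. Suppose that $G\ne\emptyset$, and let $k$ be the least power of two with $k\ge|G|$. Then $k\le N$ and $k<2|G|$. The underivable nodes form a trap whose atoms are those of $G$. If the loop reaches this value of $k$, Lemma 7 gives $D=G$, and the loop stops. Thus FIND returns a nonempty set.

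*Time.* In a call that returns $D\ne\emptyset$, the values of $k$ sum to at most $4|D|$. In a call that returns $\emptyset$, they sum to less than $2N$. Each atom is returned at most once, so
$$\sum_{\text{all sweeps}}k=O(n).\tag{3}$$

At the beginning of a sweep, we distribute the active nodes into buckets by $\lfloor\lambda(v)/k\rfloor$. This and the computation of $D$ take time $O(g)$ per sweep, hence $O(ng)$ in total by (3).

Let $e_v$ be the initial number of gate inputs of $v$. The set $Y$ is represented implicitly, by the labels and by marks on the nodes of $S_t$. When visiting $v$, we compute $c_v(Y)$ and register $v$ with each node of $S_t$ that occurs in this expression. Taking a node out of $Y$ then updates the registered values in constant time each. A visit, including its share of Step 2, therefore takes amortized time $O(k+h+e_v)$.

Suppose that a sweep increases $\lambda(v)$ by $\Delta$ in total. Every increase in that sweep other than the first is by exactly $k$. Hence $v$ is visited at most $2+\Delta/k$ times, at a cost of $O((k+\Delta)(h+e_v))$. Over all sweeps, the values $\Delta$ sum to at most $N$. By (3), all visits to $v$ cost $O(n(h+e_v))$, and the sum over all nodes is $O(ngh)$.

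The network has $O(ng)$ arcs, which bounds the cost of reading it and of removing atoms. Adding $O(q)$ for the weakenings and $O(gNh^2)$ from Lemma 5 completes the proof. □

## 5. The Complexity of the Well-Founded Semantics

We can now prove the main result.

**Theorem 8** The well-founded model of a ground program $P$ with standard aggregates can be computed deterministically in time
$$O(\|P\|+nr\log^2 n),$$
plus $O(\log\|P\|)$ for each element of a #times aggregate.

**Proof.** Build the formulas $\varphi_R$ by Lemma 1. Call a rule *negative* if $\varphi_R$ is negative. Call it *linear* if it has exactly one positive literal and the formulas of all its other literals are negative. Call the remaining rules *general*. A general rule has two positive literals, a monotone aggregate, or a mixed aggregate.

*The network.* With a pair $(T,F)$ we associate the following threshold network. Its atoms are those of $U$. Its gates are the gates of the formulas of general rules that have a positive leaf below them.

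- The inputs of a gate are its children that are gates of the network, and the atoms of $U$ that appear among its children as positive leaves. They keep their weights, and the weights of repeated leaves are added. The bound is the original bound minus the total weight of the negative children $\psi$ with $\psi(\cdot,T)=1$.

- An atom $a$ has an input of weight $1$ from the root of each general rule with head $a$. It has an input of weight $1$ from an atom $a'\in U$ if some linear rule with head $a$ has the positive literal $a'$, and all its other literals satisfy $\psi(\cdot,T)=1$. The bound of $a$ is $0$ if some negative rule $R$ with head $a$ has $\varphi_R(\cdot,T)=1$, and is $1$ otherwise.

At most one arc leaves each gate, so Lemma 1 gives $g=O(r)$. Adding an atom to $T$ causes only weakenings. Adding an atom to $F$ removes it from the network.

Call a set $Y\subseteq U$ *closed* if $H(R)\in Y$ whenever $H(R)\in U$ and $\varphi_R(Y,T)=1$. The set $Y_0$ of derivable atoms is the least closed set. Indeed, structural induction shows that a gate $\psi$ of the network is derivable exactly when $\psi(Y_0,T)=1$, so $Y_0$ is closed. Conversely, let $Y$ be closed. Induction along a derivation shows that each of its atoms lies in $Y$ and each of its gates satisfies $\psi(Y,T)=1$.

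Two consequences follow.

(A) The set $U\setminus Y_0$ is unfounded with respect to $(T,F)$. This restates that $Y_0$ is closed.

(B) If $Y_0=U$, then $GUS(T,F)\subseteq F$. Indeed, for an unfounded set $X$, the set $U\setminus X$ is closed and hence equals $U$.

*The algorithm.* Start with $T=F=\emptyset$, and repeat the following steps until $D=\emptyset$.

1. While some rule $R$ has $\varphi_R(T,U)=1$ and $H(R)\notin T$, add $H(R)$ to $T$ and apply the resulting weakenings.
2. Let $D$ be the result of FIND, and add $D$ to $F$.

*Correctness.* The inclusion $(T,F)\subseteq(T^*,F^*)$ holds throughout. By Theorem 4 and (A), every atom added lies in the corresponding component of $\mathcal W(T,F)$, and monotonicity gives $\mathcal W(T,F)\subseteq(T^*,F^*)$. At termination, Step 1 and (B) give $\mathcal W(T,F)\subseteq(T,F)$. Every iterate of $\mathcal W$ from $(\emptyset,\emptyset)$ is therefore contained in $(T,F)$, and so $(T,F)=(T^*,F^*)$.

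*Time.* We maintain $\psi(T,U)$ for all subformulas $\psi$, and $\psi(\cdot,T)$ for the negative ones. As $T$ and $F$ grow, the former values only increase and the latter only decrease, so each changes at most once. For each of the two evaluations, a gate keeps the total weight of its true children, as in linear-time Horn propagation (Dowling & Gallier, 1984). Further counters record which linear and negative rules still justify an arc into an atom or a bound of $0$. All this takes time $O(\|P\|)$ and generates $O(\|P\|)$ weakenings. Only the last call to FIND returns the empty set, so Theorem 4 gives the stated bound. □

The proof applies to any body literals that are given as unate threshold formulas, with $r$ replaced by the parameter $g$ of the network. Apart from the conversion of products, the number of arithmetic operations does not depend on the magnitudes of the weights.

**Corollary 9** If $\|P\|=\Omega(nr)$, the well-founded model can be computed in time $O(\|P\|\log^2\|P\|)$. If $r=O(n)$ and $\|P\|=O(n^2)$, it can be computed in time $O(n^2\log^2 n)$.

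For Example 1, the time is thus $O(p^2\log^2 p)$, against $O(p^3)$ for the classical method. The term $nr$ cannot be avoided in a bound that depends only on $n$ and $r$.

**Proposition 10** For all $n\ge3$ and $r\ge2n$, there are programs with these parameters, of size $O(nr)$ and with only monotone #sum aggregates, on which every deterministic algorithm for the well-founded model needs time $\Omega(nr)$ in the worst case.

**Proof.** Let $p=n-2$. Take the rules $x_i\mathrel{:-}\mathtt{not}\ z$ for $1\le i\le p$, and the rules
$$y\mathrel{:-}\#\mathtt{sum}\{\langle w_{ij},i,j:x_i\rangle\mid 1\le i\le p\}>p\qquad(1\le j\le r-n),$$
where $w_{ij}\in\{1,2\}$. The atom $y$ is true in the well-founded model exactly when some weight equals $2$. If all weights equal $1$, a correct algorithm must read all $(n-2)(r-n)$ of them. □

## 6. Related Work

The semantics computed here is not new. For monotone and antimonotone aggregates it is that of Alviano et al. (2011), who prove that it agrees with a semantics of Pelov et al. (2007). Unfounded sets for nonmonotone aggregates go back to Faber (2005). Chowdhury, Liu, Chen, Karimi, and You (2014) study polynomial-time approximations for generalized atoms. These works concern definitions and polynomial-time computability. Gebser, Kaminski, Kaufmann, and Schaub (2009) describe a practical unfounded-set checker for weight rules.

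For aggregate-free programs, Berman et al. (1995) improved on the alternating fixpoint for bodies with at most two positive atoms. Lonc and Truszczyński (2001) obtained $O(\|P\|+n^2)$ for bodies with at most one. The latter programs have $r=n$. Theorem 8 extends their bound, up to logarithmic factors, to programs that also contain any number of antimonotone aggregates and $O(n)$ other aggregates with simple elements. The outer loop in Section 5, which asks only for some unfounded atoms and updates everything else incrementally, follows their scheme.

The data structure builds on two ideas from graph algorithms. The first is to search for small traps before large ones, with a doubling size parameter, and to charge the search to the vertices removed. Chatterjee and Henzinger (2012) used this to solve Büchi games in quadratic time. Their sparse subgraphs exploit two properties: a disjunction in a trap has all its inputs there, and a conjunction fails as soon as one input fails. A general threshold gate has neither property.

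The second idea comes from the incremental cycle detection algorithm for dense graphs of Bender, Fineman, Gilbert, and Tarjan (2016). It uses labels that bound positions from below, counts predecessors at every dyadic scale, and revisits an arc only when a label reaches a stored value. In our terms, all nodes there are conjunctions. What we add are the weight-trimmed lists of Lemma 5 and the test $c_v$, which make the two ideas work together for arbitrary thresholds and weights. The form of $c_v$ comes from the known expression $\min_\theta\bigl(k\theta+\sum_u(w(u)-\theta)^+\bigr)$ for the sum of the $k$ largest weights (Ogryczak & Tamir, 2003).

Compiling the aggregates away does not give Theorem 8. The compilation in Section 6.1 of Alviano et al. (2011), for example, introduces at least one atom per tuple. A dense program with $n$ atoms then becomes one with $\Omega(n^2)$ atoms.

## 7. Conclusion

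We have shown that the well-founded model of a program with standard aggregates can be computed while paying for the simple elements of each aggregate only once. For dense programs, this replaces a factor $n$ in the running time by a squared logarithm.

We have not obtained a subquadratic bound for all programs, which would be new already without aggregates. Nor have we removed the compound elements from $r$. Such elements can imitate the bodies of arbitrary rules, so doing this would give a bound of $O(\|P\|+n^2\log^2 n)$ for all normal programs. Whether the factor $\log^2 n$ is needed also remains open.
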